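\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,linkcolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\epsilon}
\newcommand{\gna}{\gamma_{n,\alpha}}
\newcommand{\gm}{\gamma_M}
\newcommand{\cL}{\mathcal{L}}

\title[Moser--Trudinger inequalities and Euclidean volume growth]
{A short proof of the sharp Moser--Trudinger inequalities on manifolds with
Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Moser--Trudinger inequality with exact growth
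of Fontana, Morpurgo and Qin, on manifolds with nonnegative Ricci curvature and
Euclidean volume growth. No asymptotics of heat kernels or Green functions are
needed. Both the inequality and its sharpness are obtained for every order of
differentiation below the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $(M,g)$ is a complete, connected, noncompact Riemannian
manifold of dimension $n\ge2$, with Riemannian measure $\mu$ and with $\ric\ge0$.
We assume that it has \emph{Euclidean volume growth} (EVG), meaning that
\begin{equation}\label{evg}
\sigma:=\lim_{r\to\infty}\frac{\mu(B(x,r))}{B_nr^n}>0,
\end{equation}
where $B_n$ is the volume of the unit ball of $\R^n$. The number $\sigma$ does not
depend on $x$ and is at most $1$. By a theorem of Brendle \cite[Cor.~1.3]{br} (see
also \cite{bk}), every smooth bounded open set $\Omega\subseteq M$ satisfies
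\begin{equation}\label{isop}
\per(\Omega)\ge K\mu(\Omega)^{1-\frac1n},\qquad K=n(\sigma B_n)^{\frac1n}.
\end{equation}

Fontana, Morpurgo and Qin \cite{fmq} determined how $\sigma$ enters the borderline
Sobolev embedding. To state their result, fix an integer $1\le\alpha<n$ and put
\[
p=\frac n\alpha,\qquad q=\frac n{n-\alpha},\qquad
k=\Big\lfloor\frac\alpha2\Big\rfloor,\qquad m=\lceil p-2\rceil ,
\]
so that $p$ and $q$ are conjugate. Write $D^{2j}=(-\Delta)^j$ and
$D^{2j+1}=\nabla(-\Delta)^j$, and let $H^{\alpha,p}(M)=(1-\Delta)^{-\alpha/2}L^p(M)$
be the Bessel potential space. Adams' constant \cite{a} and the regularized
exponential are
\begin{equation}\label{gamma}
\gna=\frac1{B_n}\bigg(\frac{2^\alpha\pi^{n/2}\,\Gamma(\alpha-k)}
{\Gamma(\frac n2-k)}\bigg)^{q},\qquad
\exp_m(t)=\sum_{j>m}\frac{t^j}{j!}.
\end{equation}

\begin{theorem}\label{main1}
Let $M$ have $\ric\ge0$ and EVG, and let $\alpha$ be an integer with
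$1\le\alpha<n$. There is $C=C(n,\alpha)$ such that every $u\in H^{\alpha,p}(M)$ with
\begin{equation}\label{norm1}
\|D^\alpha u\|_p\le1
\end{equation}
satisfies
\begin{equation}\label{MS}
\int_M\frac{\exp_m\big(\sigma^{\frac\alpha{n-\alpha}}\gna|u|^q\big)}{1+|u|^q}\,d\mu
\le C\|u\|_p^p .
\end{equation}
No such $C$ exists if the exponential constant is increased, or if the power $q$ in
the denominator is decreased.
\end{theorem}

This contains the main result of \cite{fmq}, Theorem 1 there. In that paper the
inequality is proved for $\alpha$ even, and for $\alpha$ odd with $\alpha\le n/2$.
Sharpness is proved for $\alpha=1,2$, for even $\alpha<n/2$, and for odd
$\alpha<n/2+1$. None of these restrictions arises in the argument below. On $\R^n$
the theorem is due to Ibrahim--Masmoudi--Nakanishi \cite{imn}, Masmoudi--Sani
\cite{ms1,ms2,ms3} and Lu--Tang--Zhu \cite{ltz}; see also \cite{q}. We do not use
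the Euclidean theorem, which is reproved as the case $\sigma=1$.

The same method gives the second theorem of \cite{fmq}, in which a stronger
normalization restores the Euclidean constant.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, suppose also that $\inj(M)>0$. For each
$\kappa>0$ there is $C$ such that every $u\in H^{\alpha,p}(M)$ with
\begin{equation}\label{norm2}
\kappa\|u\|_p^p+\|D^\alpha u\|_p^p\le1
\end{equation}
satisfies
\begin{equation}\label{MSR}
\int_M\frac{\exp_m(\gna|u|^q)}{1+|u|^q}\,d\mu\le C\|u\|_p^p
\end{equation}
and
\begin{equation}\label{MT}
\int_M\exp_m(\gna|u|^q)\,d\mu\le C.
\end{equation}
The constant $\gna$ cannot be increased in either inequality, and the power $q$ in
the denominator of \eqref{MSR} cannot be decreased.
\end{theorem}

In \cite{fmq} one assumes in addition that the curvature tensor is bounded,
together with one or two of its covariant derivatives. For $\alpha=1,2$, Morpurgo
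and Qin \cite{mq2} have since proved \eqref{MT} on all complete noncompact
manifolds with Ricci curvature bounded below and positive injectivity radius.

The proof of \eqref{MS} in \cite{fmq} writes $u$ as a potential of $D^\alpha u$. It
establishes size, regularity and rearrangement bounds for the kernel, and then
invokes the exact growth Adams inequality on metric measure spaces of \cite{mq1}.
Sharpness is deduced from quantitative asymptotics at infinity for the heat kernel,
the Green functions and their gradients. We replace all of this by three steps.

The first step, in Section \ref{rearr}, bounds the derivative of the decreasing
rearrangement $u^*$ in terms of $\|D^\alpha u\|_p$, with the best constant. Its
ingredients are well known: the inequalities of P\'olya--Szeg\H o and Talenti
\cite{t} (see \cite{bk,cl,mq2} for manifolds), iterated by means of Hardy's
inequality. Related iterations were used for Adams inequalities on $\R^n$ in
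\cite{ta,ms3,ng}, and Farkas and Kaj\'ant\'o \cite{fk} iterated Talenti's theorem
to obtain Sobolev and Rellich inequalities on manifolds with EVG.

The second step, in Section \ref{ineq}, starts from Moser's one-dimensional lemma.
Together with the first step, this lemma gives
\begin{equation}\label{level}
\int_{\{|u|>s\}}e^{\gamma(|u|-s)^q}d\mu\le C_0\,\mu(\{|u|>s\})
\qquad\text{for all }s>0,
\end{equation}
where $\gamma$ is the exponential constant in \eqref{MS}. Our main observation is
that \emph{integrating \eqref{level} against $s^{p-1}ds$ gives \eqref{MS}},
denominator included. Truncation at a single level is a familiar device, see
\cite{ll,fmq2}. Also, in \cite[Appendix B]{ms1} the planar exact growth inequality
is derived from Moser's inequality, with the help of the exponential radial Sobolev
inequality of \cite{imn}. Integration over all levels makes estimates of that kind
unnecessary, and we know of no earlier use of it for this purpose.

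The third step, in Section \ref{sharp}, transplants radial test functions from
$\R^n$ to very large balls of $M$. For first order inequalities this is a standard
way to prove sharpness, see \cite{bk}. At higher order the distance function is not
regular enough, and we correct this with the resolvent $(1-\Delta)^{-1}$. The error
is controlled by an idea from Cheeger--Colding \cite{cc}: where volumes grow almost
as in a cone, the Laplacian comparison is almost an equality in the integral sense.

Theorem \ref{main2} is proved in Section \ref{second}, which is not needed for
Theorem \ref{main1}.

\section{Background notation}\label{back}

Functions are real valued. The decreasing rearrangement of $v$ is
\[
v^*(t)=\inf\{s\ge0:\ \mu(\{|v|>s\})\le t\},\qquad t>0.
\]
The operators $\Delta$ and $D^\alpha$ of $\R^n$ are denoted by $\Delta_0$ and
$D_0^\alpha$. For $1\le j<\alpha$ let
\[
\lambda_j=\begin{cases}n-j-1&\text{if $j$ is odd,}\\ j&\text{if $j$ is even,}\end{cases}
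\qquad\text{and let}\qquad \ell=\lambda_1\cdots\lambda_{\alpha-1},
\]
with $\ell=1$ if $\alpha=1$. Since $\Delta_0\log|\xi|=(n-2)|\xi|^{-2}$ and
$-\Delta_0|\xi|^{-j}=j(n-j-2)|\xi|^{-j-2}$, we have
\begin{equation}\label{log}
\big|D_0^\alpha\log|\xi|\big|=\ell\,|\xi|^{-\alpha},\qquad \xi\ne0.
\end{equation}
Multiplying out,
$\ell=2^{\alpha-1}\Gamma(\frac n2)\Gamma(\alpha-k)/\Gamma(\frac n2-k)$. As
$nB_n=2\pi^{n/2}/\Gamma(\frac n2)$, the exponential constants of the two theorems are
\begin{equation}\label{gm}
\gna=\big(n\ell B_n^{1/p}\big)^q,\qquad
\gm:=\sigma^{\frac\alpha{n-\alpha}}\gna=\big(n\ell(\sigma B_n)^{1/p}\big)^q .
\end{equation}

Apart from \eqref{isop}, the proof of Theorem \ref{main1} relies on four classical
facts.

\smallskip
\noindent(a) \emph{Sobolev spaces} (\cite{st,ba}, as recalled in \cite{fmq}). The
space $C_c^\infty(M)$ is dense in $H^{\alpha,p}(M)$, and
$\|u\|_p+\|D^\alpha u\|_p$ is an equivalent norm. In particular
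$H^{1,p}(M)=W^{1,p}(M)$.

\smallskip
\noindent(b) \emph{The resolvent.} The heat semigroup contracts every $L^r(M)$, and
$\ric\ge0$ implies $|\nabla e^{t\Delta}f|\le e^{t\Delta}|\nabla f|$ (see
\cite{ba,bgl}). Hence $J=(1-\Delta)^{-1}=\int_0^\infty e^{-t}e^{t\Delta}dt$ is a
contraction on $L^\infty(M)$, and on $W^{1,r}(M)$ for $1<r<\infty$.

\smallskip
\noindent(c) \emph{Laplacian comparison} (see \cite{li}). If $\rho$ is the distance
from a point, then $\Delta(\rho^2/2)\le n$ weakly. That is, for every compactly
supported $\eta\in W^{1,2}(M)$ with $\eta\ge0$,
\begin{equation}\label{lap}
\cL(\eta):=\int_M\big(\rho\langle\nabla\rho,\nabla\eta\rangle+n\eta\big)\,d\mu\ge0 .
\end{equation}

\smallskip
\noindent(d) \emph{Moser's lemma} (\cite{mo,a}; a proof is included in the
Appendix). If $w\ge0$ is locally absolutely continuous on $[0,\infty)$, with
$w(0)=0$ and $\int_0^\infty|w'|^pdx\le1$, then
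\begin{equation}\label{moser}
\int_0^\infty e^{w(x)^q-x}dx\le C(p).
\end{equation}

By (a) and Fatou's lemma, it is enough to prove \eqref{MS}, \eqref{MSR} and
\eqref{MT} for $u\in C_c^\infty(M)$.

\section{Sharp rearrangement estimates}\label{rearr}

Call $I:(0,\infty)\to(0,\infty)$ an \emph{isoperimetric function} if it is
continuous and increasing, and $\per(\Omega)\ge I(\mu(\Omega))$ for all nonempty
smooth bounded open sets $\Omega$. We first prove the inequalities of
P\'olya--Szeg\H o and Talenti in the form we need.

\begin{lemma}\label{talenti}
Let $I$ be an isoperimetric function and let $v\in C_c^\infty(M)$. Then $v^*$ is
locally Lipschitz on $(0,\infty)$, and
\begin{gather}
\int_0^\infty\big|I(t)(v^*)'(t)\big|^pdt\le\|\nabla v\|_p^p,\label{PS}\\
I(t)^2\,|(v^*)'(t)|\le\int_0^t(\Delta v)^*(s)\,ds\qquad\text{for a.e. }t>0.\label{T}
\end{gather}
\end{lemma}

\begin{proof}
Let $0<t<t'$ be such that $a=v^*(t')<b=v^*(t)$, and let $S=\{a<|v|<b\}$. We have
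$\mu(\{|v|>a\})\le t'$, and $\mu(\{|v|>s\})>t$ for $s<b$. Therefore
$\mu(S)\le t'-t$. By Sard's theorem, the coarea formula and H\"older's inequality,
for $r\ge1$,
\begin{equation}\label{coarea}
I(t)(b-a)\le\int_S|\nabla v|\,d\mu
\le(t'-t)^{1-\frac1r}\Big(\int_S|\nabla v|^rd\mu\Big)^{\frac1r}.
\end{equation}
The middle term is at most $(t'-t)\|\nabla v\|_\infty$, so $v^*$ is locally
Lipschitz. Taking $r=p$ and $t'\downarrow t$ gives $|I(v^*)'|^p\le\Phi'$ a.e., where
$\Phi(t)=\int_{\{|v|>v^*(t)\}}|\nabla v|^pd\mu$ is nondecreasing. This proves
\eqref{PS}.

Next, with $\eta=\sgn(v)\min\{(|v|-a)_+,\,b-a\}$,
\[
\int_S|\nabla v|^2d\mu=-\int_M\eta\,\Delta v\,d\mu
\le(b-a)\int_0^{t'}(\Delta v)^*(s)\,ds .
\]
Inserting this in \eqref{coarea} with $r=2$, and letting $t'\downarrow t$, we get
\eqref{T}.
\end{proof}

For a function $G$ on $(0,\infty)$ write
$[G]=\big(\int_0^\infty|G(t)|^p\frac{dt}t\big)^{1/p}$. This norm is invariant under
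dilations of $t$.

\begin{prop}\label{chain}
Every $u\in C_c^\infty(M)$ satisfies $[\,t(u^*)'\,]\le\gm^{-1/q}\|D^\alpha u\|_p$.
\end{prop}

\begin{proof}
By \eqref{isop}, $I(t)=Kt^{1-1/n}$ is an isoperimetric function. For
$1\le j\le\alpha$ let
\begin{equation}\label{G}
G_j(t)=\begin{cases}
t^{j/n}\,I(t)\,\big|\big((D^{j-1}u)^*\big)'(t)\big|&\text{if $j$ is odd,}\\[.3em]
t^{j/n}\,(D^ju)^*(t)&\text{if $j$ is even.}
\end{cases}
\end{equation}
Then $G_1=Kt|(u^*)'|$. Since $\alpha p=n$, we also have
$[G_\alpha]\le\|D^\alpha u\|_p$, by \eqref{PS} if $\alpha$ is odd and by
equimeasurability if $\alpha$ is even. For $j<\alpha$,
\begin{equation}\label{steps}
\begin{aligned}
G_j(t)&\le\frac1K\int_0^1G_{j+1}(t\tau)\,\tau^{\lambda_j/n}\,\frac{d\tau}\tau
&&\text{if $j$ is odd,}\\
G_j(t)&=\frac1K\int_1^\infty G_{j+1}(t\tau)\,\tau^{-\lambda_j/n}\,\frac{d\tau}\tau
&&\text{if $j$ is even.}
\end{aligned}
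\end{equation}
The first line is \eqref{T} for $v=D^{j-1}u$. The second is the identity
$v^*(t)=\int_t^\infty|(v^*)'|$ for $v=D^ju$. In both cases Minkowski's inequality
gives $[G_j]\le\frac n{K\lambda_j}[G_{j+1}]$. Hence
\[
[\,t(u^*)'\,]\le\frac1{n\ell}\Big(\frac nK\Big)^\alpha\|D^\alpha u\|_p ,
\]
and the constant equals $\gm^{-1/q}$ by \eqref{gm}.
\end{proof}

\section{Proof of Theorem \ref{main1}: inequality}\label{ineq}

The following lemma holds on any measure space.

\begin{lemma}\label{average}
Let $\gamma>0$, and suppose that $u\in L^p$ satisfies \eqref{level}. Then
\[
\int_M\frac{\exp_m(\gamma|u|^q)}{1+|u|^q}\,d\mu
\le C_0\,e^{q\gamma}\max\{1,\gamma^{m+1}\}\,\|u\|_p^p .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{level} by $ps^{p-1}$ and integrate in $s$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_M\bigg(\int_0^{|u|}e^{\gamma(|u|-s)^q}ps^{p-1}ds\bigg)d\mu\le C_0\|u\|_p^p .
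\end{equation}
If $h>0$ and $0\le s\le\min\{h,h^{1-q}\}$, then
$(h-s)^q\ge h^q-qh^{q-1}s\ge h^q-q$ by convexity. Since $(q-1)p=q$, it follows that
\begin{equation}\label{inner}
\int_0^he^{\gamma(h-s)^q}ps^{p-1}ds
\ge e^{-q\gamma}\min\{h^p,h^{-q}\}\,e^{\gamma h^q}.
\end{equation}
For $h\ge1$ we have $\exp_m(\gamma h^q)/(1+h^q)\le h^{-q}e^{\gamma h^q}$. For
$h\le1$, the inequality $q(m+1)\ge p$ gives
$\exp_m(\gamma h^q)\le\gamma^{m+1}h^pe^{\gamma h^q}$. The lemma now follows from
\eqref{fubini} and \eqref{inner}.
\end{proof}

Let $u\in C_c^\infty(M)$ satisfy \eqref{norm1}, and let $s>0$ be such that
$T=\mu(\{|u|>s\})>0$. As $u^*$ is continuous, $u^*(T)=s$. The function
\[
w(x)=\gm^{1/q}\big(u^*(Te^{-x})-s\big),\qquad x\ge0,
\]
thus vanishes at $0$, and $\int_0^\infty|w'|^pdx\le1$ by Proposition \ref{chain}.
By \eqref{moser},
\[
\int_{\{|u|>s\}}e^{\gm(|u|-s)^q}d\mu=\int_0^Te^{\gm(u^*(t)-s)^q}dt
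=T\int_0^\infty e^{w(x)^q-x}dx\le C(p)\,T .
\]
This is \eqref{level} with $\gamma=\gm$, and Lemma \ref{average} gives \eqref{MS}.
The constant depends only on $n$ and $\alpha$, because $\gm\le\gna$. \qed

\section{Proof of Theorem \ref{main1}: sharpness}\label{sharp}

\subsection{Radial functions at large scales}

Fix $o\in M$. In this subsection $M$ carries the metric $g_R=R^{-2}g$, with
$R\ge1$. The measure $\mu$, the distance $\rho$ from $o$, the operators
$\nabla,\Delta,J,\cL$ and all norms refer to $g_R$, and limits are taken as
$R\to\infty$. Facts (b) and (c) hold for each $g_R$, and the set $H^{\alpha,p}(M)$
does not depend on $R$.

We identify a radial function $\psi$ on $\R^n$ with its profile, so that
$\psi(\rho)$ is a function on $M$. We have $\mu(\{\rho<t\})\le B_nt^n$, and
$\mu(\{\rho<t\})\to\sigma B_nt^n$ for every $t>0$ by \eqref{evg}. Therefore
\begin{equation}\label{conv}
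\int_M\psi(\rho)\,d\mu\to\sigma\int_{\R^n}\psi\,d\xi
\qquad\text{for every radial }\psi\in C_c(\R^n).
\end{equation}

\begin{lemma}\label{resolvent}
Let $\psi\in C_c^\infty(\R^n)$ be radial and let $f=(1-\Delta_0)\psi$. Then
$E=\psi(\rho)-J(f(\rho))$ satisfies $\|E\|_{W^{1,p}}\to0$.
\end{lemma}

\begin{proof}
By (b), $E$ is bounded in $L^\infty$ and in each $W^{1,r}$, $1<r<\infty$, uniformly
in $R$. By H\"older's inequality it is then enough to show that
$\|E\|_{W^{1,2}}\to0$.

Write $\psi'(t)=t\zeta(t)$. Then $\zeta$ is smooth with bounded support, and
$\Delta_0\psi=t\zeta'+n\zeta$. Testing the equation
$(1-\Delta)J(f(\rho))=f(\rho)$ against $E$, and using $|\nabla\rho|=1$ a.e., we get
\[
\int_M\big(|\nabla E|^2+E^2\big)d\mu
=\int_M\Big(\psi'(\rho)\langle\nabla\rho,\nabla E\rangle
+(\Delta_0\psi)(\rho)\,E\Big)d\mu=\cL\big(\zeta(\rho)E\big).
\]
Since $E$ is uniformly bounded, there is a radial $\chi\in C_c^\infty(\R^n)$,
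independent of $R$, with $\zeta(\rho)E\le\chi(\rho)$. By \eqref{lap} and
\eqref{conv},
\[
\cL\big(\zeta(\rho)E\big)\le\cL\big(\chi(\rho)\big)
=\int_M\big(\rho\chi'(\rho)+n\chi(\rho)\big)d\mu
\to\sigma\int_{\R^n}\operatorname{div}(\chi\,\xi)\,d\xi=0 .\qedhere
\]
\end{proof}

\begin{prop}\label{transplant}
For each radial $\phi\in C_c^\infty(\R^n)$ there are $u_R\in H^{\alpha,p}(M)$ such
that
\[
\|u_R-\phi(\rho)\|_p\to0,\qquad
\|D^\alpha u_R\|_p^p\to\sigma\int_{\R^n}|D_0^\alpha\phi|^pd\xi .
\]
\end{prop}

\begin{proof}
Let $\psi_j=(1-\Delta_0)^j\phi$ and $u_R=J^k(\psi_k(\rho))$, where
$k=\lfloor\alpha/2\rfloor$ as before. Since $\psi_k(\rho)\in W^{1,p}=H^{1,p}$, we
have $u_R\in H^{2k+1,p}\subseteq H^{\alpha,p}$. As $J$ contracts $W^{1,p}$, Lemma
\ref{resolvent} and induction on $i$ give
\[
J^i(\psi_k(\rho))=\psi_{k-i}(\rho)+o(1)\quad\text{in }W^{1,p},\qquad 0\le i\le k .
\]
The case $i=k$ is the first claim. Since $-\Delta J=1-J$, we also have, in $W^{1,p}$,
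\[
(-\Delta)^ku_R=(1-J)^k(\psi_k(\rho))
=\sum_{i=0}^k(-1)^i\binom ki\psi_{k-i}(\rho)+o(1)
=\big((-\Delta_0)^k\phi\big)(\rho)+o(1).
\]
The second claim follows from \eqref{conv}, on taking the $L^p$ norm of both sides
if $\alpha=2k$, and of their gradients if $\alpha=2k+1$.
\end{proof}

\subsection{The extremal family}

We use a smooth form of the functions of Moser and Adams. Fix a radial
$\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to
$0$ for $|\xi|\ge2$. For $L\ge1$ let
\[
\phi_L(\xi)=\int_0^L\chi(e^s\xi)\,ds .
\]
Then $\phi_L=L$ for $|\xi|\le e^{-L}$, and $\phi_L+\log|\xi|$ is constant for
$2e^{-L}\le|\xi|\le1$. The integrand vanishes when $e^s|\xi|\ge2$, so that
\begin{equation}\label{phi1}
0\le\phi_L\le\log_+\frac2{|\xi|},\qquad
|\nabla^j\phi_L|\le C_j|\xi|^{-j}\quad(j\ge1),
\end{equation}
uniformly in $L$. We use \eqref{log} on $2e^{-L}\le|\xi|\le1$, and \eqref{phi1} on
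the two annuli $e^{-L}\le|\xi|\le2e^{-L}$ and $1\le|\xi|\le2$. This gives a constant
$A$, independent of $L$, such that
\begin{equation}\label{phi2}
\int_{\R^n}\phi_L^p\,d\xi\le A,\qquad
\int_{\R^n}|D_0^\alpha\phi_L|^pd\xi<nB_n\ell^p(L+A).
\end{equation}

Suppose now that $F:[0,\infty)\to[0,\infty)$ is continuous on $(0,\infty)$ and that
\begin{equation}\label{F}
\int_MF(|u|)\,d\mu\le C\|u\|_p^p\qquad
\text{for all }u\in H^{\alpha,p}(M)\text{ with }\|D^\alpha u\|_p\le1 .
\end{equation}
Passing from $g$ to $g_R$ leaves $\|D^\alpha u\|_p$ unchanged, and multiplies both
sides of the inequality by $R^{-n}$. So \eqref{F} holds for every $g_R$, with the
same $C$.

Define $N$ by $N^p=\sigma nB_n\ell^p(L+A)$, and put $h_L=L/N$. By \eqref{gm},
\begin{equation}\label{h}
\gm h_L^q=\frac{nL^q}{(L+A)^{q-1}}=nL+O(1),\qquad L\to\infty .
\end{equation}
Fix $L$ and apply Proposition \ref{transplant} to $\phi=\phi_L/N$. By \eqref{phi2},
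$\|D^\alpha u_R\|_p\le1$ for large $R$. On the ball $\{\rho<e^{-L}\}$ we have
$\phi(\rho)=h_L$. Hence, for each $\delta>0$, the part of this ball where
$|u_R-h_L|<\delta$ has measure tending to $\sigma B_ne^{-nL}$. We insert $u_R$ in
\eqref{F}, and let first $R\to\infty$ and then $\delta\to0$. The result is
\[
F(h_L)\,\sigma B_ne^{-nL}\le C\sigma\int_{\R^n}\phi^p\,d\xi\le\frac{C'}L,
\]
with $C'$ independent of $L$. By \eqref{h}, $h_L\to\infty$ and
\begin{equation}\label{Fbound}
F(h_L)=O\big(h_L^{-q}\,e^{\gm h_L^q}\big),\qquad L\to\infty .
\end{equation}
The function $F(h)=\exp_m(\gamma h^q)/(1+h^\beta)$ violates \eqref{Fbound} if
$\gamma>\gm$, and also if $\gamma=\gm$ and $\beta<q$. This completes the proof of
Theorem \ref{main1}. \qed

\section{Proof of Theorem \ref{main2}}\label{second}

In this section $\inj(M)>0$, and constants may depend on $M$, $\alpha$ and $\kappa$.
Let $K_0=nB_n^{1/n}$ and $\e=\frac1{3n}$. We repeat Sections \ref{rearr} and
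\ref{ineq} with an isoperimetric function that is almost Euclidean for small
volumes.

\subsection{Rearrangement estimates: small volumes}

A more precise form of the next lemma is proved in \cite{mq2}. For our purposes a
localization argument in the manner of B\'erard--Meyer \cite{bm} is enough.

\begin{lemma}\label{small}
Let $\omega(t)=(1+b_0\min\{t,1\}^\e)^{1/p}$. If $b_0$ is large enough, then
$I(t)=K_0t^{1-1/n}/\omega(t)$ is an isoperimetric function.
\end{lemma}

\begin{proof}
The function $I$ is increasing, since $t\omega'/\omega\le\e<1-\frac1n$. By the
harmonic radius estimate of Anderson--Cheeger \cite{ac}, the conditions $\ric\ge0$
and $\inj(M)>0$ give $r_0,C>0$ such that every ball $B(x,r_0)$ carries a chart in
which $|g_{ij}(y)-\delta_{ij}|\le Cd(x,y)^{1/2}$. After decreasing $r_0$, the sharp
Euclidean Sobolev inequality yields
\[
K_0\|f\|_{\frac n{n-1}}\le(1+C\sqrt r)\|\nabla f\|_1
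\]
for all Lipschitz $f$ supported in a ball of radius $r\le r_0$.

The balls of radius $r$ centered on a maximal $\frac r4$-separated set have bounded
overlap, by volume comparison. They therefore admit a subordinate Lipschitz
partition of unity $\{\eta_i\}$ with $\sum_i|\nabla\eta_i|\le C/r$. Apply the last
inequality to each $\eta_if$, sum over $i$, and let $f$ approximate the indicator
function of $\Omega$. With $t=\mu(\Omega)$, we get
\[
K_0t^{1-\frac1n}\le(1+C\sqrt r)\Big(\per(\Omega)+\frac{Ct}r\Big)
\le(1+C\sqrt r)\Big(1+\frac{C't^{1/n}}r\Big)\per(\Omega),
\]
where the last step uses \eqref{isop}. If $t^{2\e}\le\min\{r_0,1\}$, the choice
$r=t^{2\e}$ proves that $\per(\Omega)\ge I(t)$ when $b_0$ is large. For the other
values of $t$, a large $b_0$ makes $\omega(t)\ge\sigma^{-1/n}$, and \eqref{isop}
applies.
\end{proof}

For $b\ge0$ let
$[G]_b=\big(\int_0^\infty\frac{|G(t)|^p}{1+bt^\e}\frac{dt}t\big)^{1/p}$.

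\begin{prop}\label{chain2}
There is $b>0$ such that $[\,t(u^*)'\,]_b\le\gna^{-1/q}\|D^\alpha u\|_p$ for all
$u\in C_c^\infty(M)$.
\end{prop}

\begin{proof}
Define $G_j$ by \eqref{G}, with $I$ as in Lemma \ref{small}. Then
$K_0t|(u^*)'|=\omega G_1$ and $[G_\alpha]_0\le\|D^\alpha u\|_p$. In place of
\eqref{steps} we have
\[
G_j\le\frac n{K_0\lambda_j}\,\omega\,P_jG_{j+1}\quad(j\text{ odd}),\qquad
G_j=\frac n{K_0\lambda_j}\,P_j(\omega G_{j+1})\quad(j\text{ even}).
\]
Here $P_jG(t)=\int G(t\tau)\,d\nu_j(\tau)$, and $\nu_j$ is the measure in the
corresponding line of \eqref{steps}, normalized to have mass $1$. Note that
$\beta_j=\int\tau^\e d\nu_j$ is finite, since $\e<\frac1n$.

Multiplication by $\omega$ and application of $P_j$ each cost only a change of $b$.
First, $\omega(t)^p(1+bt^\e)\le1+b't^\e$ with $b'=b+b_0+bb_0$, so that
$[\omega G]_{b'}\le[G]_b$. Second, we use Jensen's inequality for the convex
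function $y^p$, and then for the concave function $y/(y+c)$, to get
\[
[P_jG]_{b\beta_j}^p
\le\int_0^\infty|G(s)|^p\int\frac{\tau^\e\,d\nu_j(\tau)}{\tau^\e+b\beta_js^\e}\,
\frac{ds}s
\le\int_0^\infty\frac{|G(s)|^p\,\beta_j}{\beta_j+b\beta_js^\e}\,\frac{ds}s=[G]_b^p .
\]
Descending from $j=\alpha$ to $j=1$, we obtain the claim with the constant
$(n\ell)^{-1}(n/K_0)^\alpha=\gna^{-1/q}$.
\end{proof}

\subsection{Inequalities}

Let $0\ne u\in C_c^\infty(M)$ satisfy \eqref{norm2}. Put $s_0=\|u\|_p$ and
$\theta=\|D^\alpha u\|_p$, which is positive by Proposition \ref{chain}. Given
$s\ge0$, let
\[
v=(|u|-s-s_0)_+,\qquad T=\mu(\{v>0\}).
\]
Chebyshev's inequality gives $T\le1$. If $T>0$, define for $0<t\le T$
\[
x=\int_t^T(1+b\tau^\e)^{q-1}\frac{d\tau}\tau,\qquad
w(x)=\frac{\gna^{1/q}}\theta\big(u^*(t)-s-s_0\big).
\]
Then $w(0)=0$. Since $(p-1)(q-1)=1$, Proposition \ref{chain2} gives
$\int_0^\infty|w'|^pdx\le1$. Moreover $x\le\log(T/t)+C$ because $T\le1$, and so
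$|dt/dx|\le t\le CTe^{-x}$. By \eqref{moser},
\begin{equation}\label{local}
\int_{\{v>0\}}e^{\gna(v/\theta)^q}d\mu\le CT .
\end{equation}
By H\"older's inequality in $\R^2$ and \eqref{norm2},
\begin{equation}\label{holder}
(v+s_0)^q\le(\theta^p+\kappa s_0^p)^{q/p}\big((v/\theta)^q+\kappa^{-q/p}\big)
\le(v/\theta)^q+\kappa^{-q/p}.
\end{equation}
Since $|u|-s\le v+s_0$ and $T\le\mu(\{|u|>s\})$, estimates \eqref{local} and
\eqref{holder} give \eqref{level} with $\gamma=\gna$. Lemma \ref{average} then gives
\eqref{MSR}.

For $s=0$ the same two estimates give $\int_{\{|u|>s_0\}}e^{\gna|u|^q}d\mu\le C$. On
the rest of $M$ we have $|u|\le s_0\le\kappa^{-1/p}$, and hence
$\exp_m(\gna|u|^q)\le C|u|^p$. This proves \eqref{MT}.

\subsection{Sharpness}

This is the usual local construction, as in \cite{f,fmq}. Multiplying $g$ by a
constant changes only $\kappa$ and $C$. We may thus assume that normal coordinates
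$\xi$ at some point are defined for $|\xi|<3$, and regard $\phi_L$ as a function on
$M$. In these coordinates $g_{ij}=\delta_{ij}+O(|\xi|)$. The operator
$D^\alpha-D_0^\alpha$ has smooth coefficients and no term of order zero, and its
coefficients of order $\alpha$ vanish at the origin. By \eqref{phi1}, for $|\xi|\le2$,
\[
|D^\alpha\phi_L|\le|D_0^\alpha\phi_L|+C|\xi|^{1-\alpha},\qquad
|D^\alpha\phi_L|^pd\mu\le\big(|D_0^\alpha\phi_L|^p+C|\xi|^{1-n}\big)d\xi .
\]
By \eqref{phi2}, $u=\phi_L/N$ therefore satisfies \eqref{norm2} if
$N^p=nB_n\ell^p(L+A')$, with $A'$ large and independent of $L$. We have
$\|u\|_p^p\le C/L$, and $u=h_L:=L/N$ on a set of measure at least $ce^{-nL}$. As in
\eqref{h}, $\gna h_L^q=nL+O(1)$.

It follows that an inequality $\int_MF(|u|)\,d\mu\le C\|u\|_p^p$ under
\eqref{norm2}, with $F\ge0$, forces $F(h_L)=O(h_L^{-q}e^{\gna h_L^q})$. Likewise
$\int_MF(|u|)\,d\mu\le C$ forces $F(h_L)=O(e^{\gna h_L^q})$. These two bounds give
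all the sharpness statements of Theorem \ref{main2}. \qed

\appendix
\section{Proof of (\ref{moser})}

We follow the level set method used by Adams \cite{a}. By H\"older's inequality
$w(x)^q\le x$. Hence, with $E_\lambda=\{x\ge0:\ x-w(x)^q\le\lambda\}$,
\[
\int_0^\infty e^{w(x)^q-x}dx=\int_0^\infty|E_\lambda|\,e^{-\lambda}d\lambda ,
\]
and it is enough to prove that $|E_\lambda|\le C(p)\lambda$.

Let $x,y\in E_\lambda$ with $\lambda<x<y$, and let $\delta=\int_x^\infty|w'|^p\le1$.
From $x-\lambda\le w(x)^q\le x(1-\delta)^{q-1}$ we get
$1-\delta\ge(1-\lambda/x)^{p-1}$, and so $\delta\le p\lambda/x$. Next, by H\"older's
inequality, first for integrals and then in $\R^2$,
\[
w(y)\le x^{\frac1q}+\Big(\frac{y-x}2\Big)^{\frac1q}(2^{p-1}\delta)^{\frac1p}
\le\Big(x+\frac{y-x}2\Big)^{\frac1q}(1+2^{p-1}\delta)^{\frac1p}.
\]
Thus there is $c=c(p)\ge1$ such that
\[
y-\lambda\le w(y)^q\le\Big(x+\frac{y-x}2\Big)\Big(1+\frac{c\lambda}x\Big).
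\]
If $x\ge2c\lambda$, this gives $y-x\le4(1+c)\lambda$. Therefore
$|E_\lambda|\le(6c+4)\lambda$. \qed

\end{document}
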